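\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Motivic Chern classes and stable envelopes]{A short proof that motivic Chern classes are stable envelopes of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

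\begin{document}

\begin{abstract}
Let a torus act on a smooth complex projective variety with finitely many fixed points. Koncki proved that, under a local product condition, the normalized motivic Chern classes of the Bia{\l}ynicki-Birula cells are the $K$-theoretic stable envelopes of the cotangent bundle. We give a short proof, which reads all three axioms off the logarithmic cotangent bundle of one resolution. Its Koszul complex bounds the support, and its weights bound the Newton polytopes.
\end{abstract}
\maketitle

\section{Introduction}

Let a torus $A$ act on a smooth projective variety $M$ with finitely many fixed points. Two classes in equivariant $K$-theory are attached to a fixed point $F$. One is the motivic Chern class \cite{BSY,FRW,AMSS} of its Bia{\l}ynicki-Birula cell (BB-cell) $M_F^+$. The other is its stable envelope in $T^*M$ \cite{O,OS}. The latter depends on a fractional line bundle, the slope, and is characterized by three axioms: support, normalization, and a bound on Newton polytopes. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Kon}, which identifies the two classes.

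\begin{thm*}[Koncki]
Let $\T=\C^*\times A$ act on $X=T^*M$, with $\C^*$ scaling the fibers by the character $y$. Fix a weight chamber $\CC$ and the polarization $T^{1/2}=TM$. Assume the local product condition (definition \ref{df:prod}). If $s$ is an anti-ample $A$-linearisable line bundle and $n$ is large enough, then for every $F\in M^A$
$$\frac{mC^A_{-y}(M_F^+\to M)}{y^{\dim M_F^+}}
=y^{-\frac12\dim M_F^+}\,Stab^{s/n}_{\CC,T^{1/2}}(1_F)$$
in $K^A(M)[y^{\pm1}]\simeq K^\T(X)$. The same holds for the trivial slope.
\end{thm*}

For flag varieties this was known from \cite{FRW,AMSS}. The proof in \cite{Kon} has two long parts. For the support axiom, a product formula for motivic Chern classes yields a divisibility at each fixed point. An induction over the cells, in the $K$-theory of reducible subvarieties of $X$, then turns divisibility into support. The polytope axiom is first deduced for the trivial slope from the limit theorem of \cite{We,FRW}. It is then carried to $s/n$ facet by facet, using a second limit theorem and chains of one dimensional orbits. Koncki and Weber \cite{KW} later treated all slopes by twisting the motivic Chern class on a resolution. They use weak factorization to show that the twisted class is well defined and obeys a product formula.

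We start from the standard formula
$$mC^A_{-y}(M_F^+\to M)=f_*\big(\OO_Y(-D)\cdot\lambda_{-y}(E)\big),\qquad E=\Omega^1_Y(\log D),$$
where $f:Y\to M$ resolves the closure of the cell and $D$ is the boundary divisor. The main observation is that on $Y\times_MT^*M$ the factor $\lambda_{-y}(E)$ is the Koszul complex of the tautological section $\xi\mapsto f^*\xi$. So the class is supported on the covectors whose pullback vanishes as a logarithmic form. For a functorial resolution these are conormal to the cells. This proves the support axiom with no product formula, divisibility or induction. It also shows that the attracting set is closed, and it applies to $G/P$ without a check of the local product condition. Both points need separate arguments in \cite{Kon}.

The polytope axiom follows from the single inequality \eqref{eq:main} between weights. It covers the trivial slope, the small slopes and the excluded vertex together, and no limit has to be computed. Beyond the formal properties of $K$-theory, we quote only the Bia{\l}ynicki-Birula theorem, the localization formula and functorial resolution of singularities.

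Several ideas come from earlier work. Bounding Newton polytopes by localization on a resolution is the method of \cite{We,FRW}, and recording the slope by multiplicities along $D$ is the idea of \cite{KW}. Our proof of the polytope axiom is a condensed form of those arguments. Obtaining characteristic classes from objects on the cotangent bundle goes back to \cite{Sab,Gin}; see \cite{MRWW} for a logarithmic version in Chow groups. Our Koszul complex is an elementary substitute for the associated graded of a Hodge module (cf.\ \cite{Tan,AMSS}), although no $D$-modules are used. The uniqueness argument in the appendix is the usual one \cite{O,Kon} and is included for completeness.

\section{Tools}

Varieties are complex and quasiprojective. Throughout, $M$ is a smooth projective $A$-variety and $M^A$ is finite. Weights are written additively.

\subsection{Equivariant K-theory}
We follow \cite[chapter 5]{CG}. For a vector bundle $V$ put $\lambda_y(V)=\sum_k[\Lambda^kV]y^k$ and $eu(V)=\lambda_{-1}(V^*)$. A class is \emph{supported} on a closed invariant subset if it vanishes on the complement. Equivalently, it is pushed forward from the $K$-theory of coherent sheaves on that subset.

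Let $f:Y\to M$ be an equivariant map of smooth projective $\C^*$-varieties, $V$ an equivariant bundle on $Y$, and $F\in M$ an isolated fixed point. The localization formula \cite[theorem 5.11.7]{CG} is the equality of rational functions on $\C^*$
\begin{equation}\label{eq:loc}
\frac{(f_*V)_{|F}}{eu(T_FM)}=\sum_Z\chi\Big(Z,\frac{V_{|Z}}{eu(\nu_Z)}\Big).
\end{equation}
Here $Z$ runs over the components of $Y^{\C^*}$ lying over $F$, and $\nu_Z$ is the normal bundle of $Z$.

\subsection{BB-decomposition}
We use the following facts from \cite{BB1,BB2}. Let $\C^*$ act on a smooth projective variety $Y$ and let $Z$ be a fixed component. The cell $Y_Z^+=\{x:\lim_{t\to0}tx\in Z\}$ is smooth and locally closed. Its tangent space at $p\in Z$ is the part of $T_pY$ of nonnegative weight.

The tangent weights of $M$ at the fixed points cut the space of real cocharacters of $A$ into open \emph{weight chambers}. Fix a chamber $\CC$. It splits $T_FM=T_F^+\oplus T_F^-$ into a positive and a negative part. All cocharacters in $\CC$ define the same cells $M_F^+$, and $M_F^+\simeq T_F^+$ as $A$-varieties. Put $d_F=\dim M_F^+$. The relations $F'\le F$ for $F'\in\overline{M_F^+}$ generate a partial order on $M^A$. A closed invariant set which meets $M_{F'}^+$ contains $F'$. In particular $\overline{M_F^+}\subset\bigcup_{F'\le F}M_{F'}^+$.

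\subsection{Resolution of singularities}\label{s:res}
Let $V$ be a variety and $V^\circ\subset V$ a smooth dense open subset. To such a pair one can assign a projective morphism $Y\to V$ with the following properties.
\begin{itemize}
\item The variety $Y$ is smooth, the map is an isomorphism over $V^\circ$, and the complement of $V^\circ$ in $Y$ is a simple normal crossing divisor.
\item The assignment commutes with pullback along smooth morphisms. In particular, algebraic group actions on the pair lift to $Y$.
\end{itemize}
It is obtained by resolving $V$ and then principalizing the pullback of the ideal of $V\setminus V^\circ$; see \cite[theorems 3.35, 3.36 and proposition 3.9.1]{Kol}. We call it the \emph{functorial resolution}.

\subsection{Newton polytopes}
For $a\in K^A(pt)[y^{\pm1}]$, the Newton polytope $N^A(a)\subset\Hom(A,\C^*)\otimes\R$ is the convex hull of the $A$-weights occurring in $a$. The ring is a domain, and $N^A(ab)=N^A(a)+N^A(b)$.

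For a cocharacter $\tau$ and a fixed point $p$ of a smooth $A$-variety put
$$o_\tau(p)=\sum_w\min(0,\pair\tau w),$$
where $w$ runs over the cotangent weights at $p$, with multiplicity.

\begin{lem}\label{lem:order}
Let $f:Y\to M$ be an $A$-equivariant map with $Y$ smooth and projective, and let $V$ be an equivariant bundle on $Y$. Suppose that the weight $\mu$ occurs in $(f_*V)_{|F}$. For every cocharacter $\tau$ outside finitely many hyperplanes, there are a point $p\in Y^A$ over $F$ and a weight $\kappa$ of $V_{|p}$ such that
$$\pair\tau\mu-o_\tau(F)\ \ge\ \pair\tau\kappa-o_\tau(p).$$
\end{lem}

\begin{proof}
Outside finitely many hyperplanes, $\tau$ has the same fixed points as $A$ on $Y$ and on $M$, and it separates the weights of $(f_*V)_{|F}$. Restrict the action to such a $\tau$. For $p\in Z$, the lowest term of $eu(\nu_Z)\in K(Z)[t^{\pm1}]$ is $\pm\ell\, t^{o_\tau(p)}$, where $\ell$ is the determinant of the negative part of $\nu_Z^*$. Since $\ell$ is a unit, $1/eu(\nu_Z)$ expands as a Laurent series in $t$ of order $-o_\tau(p)$. The same applies to $eu(T_FM)$. So the left side of \eqref{eq:loc} has order at most $\pair\tau\mu-o_\tau(F)$, and the right side has order at least $\min_{p,\kappa}(\pair\tau\kappa-o_\tau(p))$.
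\end{proof}

\section{Stable envelopes for isolated fixed points}

Let $X=T^*M$ and $\T=\C^*\times A$ as in the introduction. Pullback identifies $K^A(M)[y^{\pm1}]$ with $K^\T(X)$. We have $X^A=M^A$, and the repelling part of $T_FX$ is
$$\nu_F^-=T_F^-\oplus y\,(T_F^+)^*.$$
Over $M_F^+$ the bundle $T^*M$ splits equivariantly into the conormal and the cotangent bundle of the cell. Their weights at $F$ are positive and negative, respectively. Hence the attracting set $X_F^+$ is the conormal bundle of $M_F^+$, and the cells of $X$ and of $M$ define the same order. Write $X^+_{\le F}=\bigcup_{F'\le F}X_{F'}^+$.

A \emph{slope} is a rational multiple $s$ of an $A$-linearisable line bundle. Choose a linearisation and let $s_F$ be the weight of $s$ at $F$. The axioms of \cite[section 3]{Kon} for the polarization $TM$, written for the classes
$$Stab^s(F)=y^{-d_F/2}\,Stab^s_{\CC,T^{1/2}}(1_F),$$
are as follows.

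\begin{df}\label{df:env}
Assume that the sets $X^+_{\le F}$ are closed. Classes $Stab^s(F)\in K^\T(X)$ form a stable envelope of slope $s$ if
\begin{enumerate}[{\bf a)}]
\item $Stab^s(F)$ is supported on $X^+_{\le F}$;
\item $Stab^s(F)_{|F}=(-1)^{d_F}eu(\nu_F^-)/\det T_F^+$;
\item for all $F'<F$,
$$N^A\big(Stab^s(F)_{|F'}\big)+s_F-s_{F'}\subset\big(N^A(eu(\nu^-_{F'}))\setminus\{0\}\big)-\det T_{F'}^+.$$
\end{enumerate}
\end{df}

In \cite{O,OS} the point $0$ is not removed in {\bf c)}, so the axiom above is the stronger one.

We rewrite the two right hand sides. Applying the identity $-(1-\alpha/y)/\alpha=(1-y/\alpha)/y$ to each character $\alpha$ of $T_F^+$ turns {\bf b)} into
\begin{equation}\label{eq:b}
Stab^s(F)_{|F}=y^{-d_F}\,\lambda_{-y}\big((T_F^+)^*\big)\,eu(T_F^-).
\end{equation}
Consequently the right hand side of {\bf c)} is $P_{F'}\setminus\{v_{F'}\}$, where
$$P_{F'}=\sum_{w\text{ weight of }T^*_{F'}M}[0,w],\qquad v_{F'}=-\det T^+_{F'}.$$
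The minimum of any cocharacter $\tau$ on $P_{F'}$ is $o_\tau(F')$. For $\tau\in\CC$ it is attained exactly at $v_{F'}$. Thus $v_{F'}$ is a vertex, and $P_{F'}\setminus\{v_{F'}\}$ is convex.

\begin{pro}\label{pro:uniq}
For each slope there is at most one stable envelope.
\end{pro}

The proof is recalled in the appendix. The hypothesis of the main theorem is the following.

\begin{df}[\cite{Kon}]\label{df:prod}
The \emph{local product condition} holds if every $F'\in M^A$ has an invariant open neighbourhood $U$ and an equivariant isomorphism $U\simeq (U\cap M_{F'}^+)\times S$ under which each $U\cap M_F^+$ becomes $(U\cap M_{F'}^+)\times S_F$ for a subvariety $S_F\subset S$.
\end{df}

Such a $U$ contains all of $M_{F'}^+$, because its complement is closed, invariant and misses $F'$. Taking $F=F'$ shows that $S_{F'}$ is a point.

\section{Motivic Chern class}\label{s:mC}

An equivariant map $V\to N$, with $N$ smooth, has a motivic Chern class $mC_y^A(V\to N)\in K^A(N)[y]$. The class is additive in $V$, commutes with proper pushforward, and equals $\lambda_y(T^*N)$ for the identity of $N$ \cite{BSY,FRW,AMSS}.

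Fix $F\in M^A$. From now on $f:Y\to M$ is the functorial resolution of the pair $M_F^+\subset\overline{M_F^+}$, followed by the inclusion in $M$. Let $D=\bigcup_jD_j$ be the complement of $M_F^+$ in $Y$. Its components are invariant because $A$ is connected. Put $E=\Omega^1_Y(\log D)$ and $b_j=[\OO_Y(-D_j)]$. The residue sequence gives
\begin{equation}\label{eq:res}
[E]=[T^*Y]+\sum_j(1-b_j).
\end{equation}
The next formula is well known (see e.g.\ \cite[section 1.2]{KW}).

\begin{lem}\label{lem:log}
$mC^A_{-y}(M_F^+\to M)=f_*\big(\OO_Y(-D)\cdot\lambda_{-y}(E)\big)$.
\end{lem}

\begin{proof}
We compute in $K^A(Y)[[y]]$. The smooth subvariety $\bigcap_{j\in J}D_j$ of $Y$ has class $mC^A_{-y}$ equal to $\lambda_{-y}(T^*Y)\prod_{j\in J}\frac{1-b_j}{1-yb_j}$. By inclusion-exclusion and \eqref{eq:res},
$$mC^A_{-y}(Y\setminus D\to Y)=\lambda_{-y}(T^*Y)\prod_j\frac{(1-y)b_j}{1-yb_j}=\OO_Y(-D)\cdot\lambda_{-y}(E).$$
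Now apply $f_*$.
\end{proof}

\section{Comparison with the motivic Chern classes}

Put $a_F=y^{-d_F}mC^A_{-y}(M_F^+\to M)$, and let $s$ be an anti-ample $A$-linearisable line bundle. We prove two statements.

\begin{pro}\label{pro:supp}
Under the local product condition, the sets $X^+_{\le F}$ are closed and $a_F$ satisfies axiom {\bf a)}.
\end{pro}

\begin{pro}\label{pro:newton}
For all sufficiently small rational $\eps\ge0$, the class $a_F$ satisfies axioms {\bf b)} and {\bf c)} for the slope $\eps s$.
\end{pro}

Together with proposition \ref{pro:uniq} they give the following theorem. The cases $\eps=1/n$ and $\eps=0$ are the theorem of the introduction.

\begin{thm}\label{thm:main}
Under the local product condition, $a_F=Stab^{\eps s}(F)$ for all $F\in M^A$ and all sufficiently small rational $\eps\ge0$.
\end{thm}

Pullback of forms defines a map of vector bundles $\varphi:f^*T^*M\to T^*Y\to E$. The local product condition is used only in the next lemma.

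\begin{lem}\label{lem:conormal}
Assume the local product condition. Let $p\in Y$ with $f(p)\in M_{F'}^+$. Then every covector in the kernel of $\varphi_p:T^*_{f(p)}M\to E_{|p}$ is conormal to $M_{F'}^+$.
\end{lem}

\begin{proof}
Put $C=M_{F'}^+$ and take $U\simeq C\times S$ as in definition \ref{df:prod}. Over $U$, the pair $M_F^+\subset\overline{M_F^+}$ is $C\times S_F\subset C\times\overline{S_F}$. The functorial resolution commutes with open immersions and with the smooth projection to $\overline{S_F}$. So over $U$ we have
$$Y=C\times Y',\qquad D=C\times D',\qquad f=id_C\times f'.$$
Hence $E=T^*C\oplus\Omega^1_{Y'}(\log D')$ there, and $\varphi$ is the direct sum of the identity of $T^*C$ and the pullback by $f'$. A covector in the kernel has no $T^*C$-component, so it is conormal to $M_{F'}^+=C\times\{pt\}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:supp}]
Let $W=Y\times_MX$, with projections $\pi:W\to Y$ and $g:W\to X$. The map $g$ is proper. By lemma \ref{lem:log} and flat base change,
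$$y^{d_F}a_F=g_*\big(\pi^*\OO_Y(-D)\cdot\lambda_{-1}(y\,\pi^*E)\big)\in K^\T(X).$$
The map $\eta(p,\xi)=\varphi_p(\xi)$ is $A$-equivariant and linear in $\xi$. It is therefore a $\T$-invariant section of $y\,\pi^*E$. Its Koszul complex $\big(\Lambda^\bullet(y\,\pi^*E),\,\eta\wedge\big)$ has class $\lambda_{-1}(y\,\pi^*E)$ and is exact wherever $\eta\ne0$. So $a_F$ is supported on the closed set
$$L_F=g(\{\eta=0\}).$$
Lemma \ref{lem:conormal} gives $L_F\subset X^+_{\le F}$. Over $M_F^+$ the map $\varphi$ restricts covectors to the cell, so $X_F^+\subset L_F$. These inclusions hold for every fixed point. Hence $X^+_{\le F}=\bigcup_{F'\le F}L_{F'}$ is closed, and $a_F$ is supported on it.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:newton}]
Over the complement of $\overline{M_F^+}\setminus M_F^+$, the map $f$ is the closed embedding of $M_F^+$ and $D$ is empty. So lemma \ref{lem:log} and the self-intersection formula give \eqref{eq:b}, which is axiom {\bf b)}.

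We turn to axiom {\bf c)}. Choose $l>0$ such that $s^{-l}$ is globally generated, and an $A$-eigensection $u$ of $s^{-l}$ with $u(F)\neq0$. The zero set of $u$ is closed and invariant, so it misses $M_F^+$. Therefore
$$\tfrac1l\operatorname{div}(f^*u)=\sum_jm_jD_j\qquad\text{with } m_j\in\Q_{\ge0}.$$
We show that {\bf c)} holds whenever $0\le\eps m_j<1$ for all $j$.

Let $F'<F$, and let $p\in Y^A$ lie over $F'$. Number the components of $D$ so that $D_1,\dots,D_r$ are those through $p$. Let $w_1,\dots,w_{d_F}$ be the weights of $T_p^*Y$, where $w_j$ is the conormal weight of $D_j$ for $j\le r$. The bundles $f^*s^{l}$ and $\OO_Y(-\sum lm_jD_j)$ differ by a character. Comparing their weights at $p$ and at $F\in Y\setminus D$ gives
\begin{equation}\label{eq:slope}
s_{F'}-s_F=\sum_{j\le r}m_jw_j.
\end{equation}
By \eqref{eq:res}, the weights of $E_{|p}$ are $0$ (taken $r$ times) and the $w_i$ with $i>r$. So each weight $\kappa$ of $V_k=\OO_Y(-D)\otimes\Lambda^kE$ at $p$ is the sum of all $w_j$ with $j\le r$ and some of the $w_i$ with $i>r$. For any cocharacter $\tau$ it follows that
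\begin{equation}\label{eq:kappa}
\pair\tau\kappa-o_\tau(p)\ \ge\ \sum_{j\le r}\max(0,\pair\tau{w_j}).
\end{equation}

Let $\mu$ be a weight of $(a_F)_{|F'}$, and put $\mu'=\mu+\eps(s_F-s_{F'})$. By convexity it suffices to show that $\mu'\in P_{F'}\setminus\{v_{F'}\}$. By lemma \ref{lem:log}, $\mu$ occurs in $(f_*V_k)_{|F'}$ for some $k$. For generic $\tau$, take the point $p$ given by lemma \ref{lem:order} and write $x_j=\pair\tau{w_j}$. Then \eqref{eq:slope} and \eqref{eq:kappa} give
\begin{equation}\label{eq:main}
\pair\tau{\mu'}-\min_{P_{F'}}\tau\ \ge\ \sum_{j\le r}\big(\max(0,x_j)-\eps m_jx_j\big).
\end{equation}
Since $0\le\eps m_j<1$, each summand is nonnegative, and it is positive if $x_j>0$. The directions of generic cocharacters are dense, so no hyperplane strictly separates $\mu'$ from $P_{F'}$. Thus $\mu'\in P_{F'}$.

Finally take a generic $\tau\in\CC$. We claim that $x_j>0$ for some $j\le r$. Otherwise the normal directions to $D_1,\dots,D_r$ at $p$ all have nonnegative $\tau$-weight. The BB-cell of $Y$ containing $p$ is then transverse at $p$ to each of these divisors, so it is not contained in $D$. Hence some point of $Y\setminus D=M_F^+$ flows to $F'$ in $M$, which contradicts $F'\ne F$. So the right side of \eqref{eq:main} is positive, and $\mu'\neq v_{F'}$.
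\end{proof}

\begin{cor}
The conclusion of theorem \ref{thm:main} holds for $M=G/P$, where $G$ is a connected reductive group, $P$ is a parabolic subgroup and $A$ is a maximal torus.
\end{cor}

\begin{proof}
Only the conclusion of lemma \ref{lem:conormal} has to be checked. The cells are the orbits of a Borel subgroup $B\supset A$. This group acts on $Y$ and preserves $D$, so its fundamental vector fields on $Y$ are sections of $E^*$. A covector in the kernel of $\varphi_p$ annihilates their images, which span the tangent space of the orbit through $f(p)$.
\end{proof}

\section{Other slopes}

The same proof recovers the formula of Koncki and Weber \cite{KW}. An arbitrary slope $s$ is a rational combination of anti-ample linearisable line bundles. Take the same combination of their multiplicities $m_j$. This gives rational numbers $m_j$, now of either sign, which satisfy \eqref{eq:slope}.

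\begin{cor}
Under the local product condition, for every slope $s$,
$$Stab^s(F)=y^{-d_F}f_*\Big(\OO_Y\big(-D-\textstyle\sum_j\lfloor m_j\rfloor D_j\big)\cdot\lambda_{-y}(E)\Big).$$
\end{cor}

\begin{proof}
The extra line bundle does not affect the exactness of the Koszul complex, and it is trivial on $M_F^+$. So {\bf a)} and {\bf b)} hold as before. It adds $\sum_{j\le r}\lfloor m_j\rfloor w_j$ to each weight $\kappa$. Hence \eqref{eq:main} holds for $\mu'=\mu+s_F-s_{F'}$, with $m_j-\lfloor m_j\rfloor\in[0,1)$ in place of $\eps m_j$. Axiom {\bf c)} follows as before.
\end{proof}

\section{Example: the projective plane}

We illustrate the signs on the example of \cite{Kon}. Let $A=(\C^*)^2$ act on $\PP^2$ with weights $0,\alpha,\beta$, and take the chamber $\beta>\alpha>0$. Let $s=\OO(-1)$, $F=[0:1:0]$ and $F'=[0:0:1]$. Then $Y$ is the line through $F$ and $F'$, and
$$D=\{F'\},\qquad w_1=\beta-\alpha=s_{F'}-s_F,\qquad m_1=1.$$
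We have $P_{F'}=[0,w_1]+[0,\beta]$ and $v_{F'}=0$. The restriction of $a_F$ to $F'$ is $y^{-1}(1-y)e^{w_1}(1-e^\beta)$, so its shifted Newton polytope is $(1-\eps)w_1+[0,\beta]$. This segment lies in $P_{F'}\setminus\{0\}$ exactly when $0\le\eps<1$. Here the range $0\le\eps m_1<1$ found in the proof is sharp.

\section{Appendix: uniqueness of the stable envelopes}

\begin{proof}[Proof of proposition \ref{pro:uniq}]
Let $b$ be the difference of two classes which satisfy the axioms for $Stab^s(F)$. For each $F'\le F$, the polytope $N^A(b_{|F'})$ lies in a translate of $P_{F'}\setminus\{v_{F'}\}$. Indeed, it is empty for $F'=F$ by {\bf b)}, and for $F'<F$ we use {\bf c)} and convexity. So it contains no translate of $P_{F'}$.

By {\bf a)} there is a minimal downward closed set $I\subset\{F':F'\le F\}$ such that $b$ is the pushforward of a class $c$ on the closed set $\bigcup_{F'\in I}X_{F'}^+$. Suppose that $I$ is nonempty, and let $F'$ be maximal in $I$. The smooth variety $X_{F'}^+$ is open in this union, so $b_{|F'}=eu(\nu_{F'}^-)\,c_{|F'}$. If $c_{|F'}\ne0$, the Newton polytope of this product contains a translate of $P_{F'}$. Hence $c_{|F'}=0$. Since $X_{F'}^+$ is an equivariant vector bundle over a representation, homotopy invariance shows that $c$ vanishes on $X_{F'}^+$. So $F'$ can be removed from $I$, contrary to minimality. Thus $I$ is empty and $b=0$.
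\end{proof}

\end{document}
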